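\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wave breaking and sharp lifespan]{Wave breaking from small data and sharp lifespan for weakly transverse Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth solutions of weakly transverse Boussinesq systems blow up in finite time for an open and dense set of data in Sobolev spaces. In particular, small data do not give global solutions. We construct data of arbitrarily small size $\delta$ whose solutions break, in a stable way, at a time $O(\delta^{-4/3})$: the amplitude stays small and the transverse slope becomes infinite. Conversely, all data of size $\delta$ give solutions up to time $c(\e\delta)^{-4/3}$, uniformly in the long wave parameter $\e$, which is longer than the hyperbolic time scale. The results hold for a family of systems containing the two treated by Li, Saut and Xu, and for a family of the original systems of Lannes and Saut. The singularity is carried by a bound state that the wave creates for itself.
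\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The general setting}
Consider gravity waves of amplitude $\e\ll1$ on water of unit depth, with wavelengths of order $\e^{-1/2}$ in $x$ and $\e^{-1}$ in $y$. The classical model for them is the Kadomtsev--Petviashvili (KP) equation. Lannes and Saut \cite{LS} derived the \emph{weakly transverse Boussinesq systems} as a more accurate alternative, free of the zero mass constraint of the KP equation. The water wave theory needed for their justification is in \cite{AL}.

These systems have dispersive terms in $x$ only, so they are quasilinear in $y$. Li, Saut and Xu \cite{LSX} modified the nonlinearity in the manner of \cite{BCL}, without changing the order of consistency. For two sets of coefficients they proved existence up to times of order $1/\e$. They end with two open questions \cite[Section 5]{LSX}. Are weakly transverse Boussinesq systems globally well posed, or can solutions blow up? Are small solutions, at least, global?

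Neighboring models do not suggest a clear answer. The KP-II equation is globally well posed \cite{Bou}, and so is the classical one-dimensional Boussinesq system \cite{Sch,Am}. Small solutions of some one-dimensional Hamiltonian $abcd$ systems are global and decay locally \cite{KMPP}. For other $abcd$ systems, singularities have been observed numerically \cite{BC}, and a blow-up scenario is studied in \cite{BG}. For an isotropic system with strong dispersion, existence beyond the time $1/\e$ was recently obtained in \cite{TS}.

In this paper we show that blow-up occurs, that it is generic, and that it affects arbitrarily small data. We also determine the order of the shortest lifespan.

\subsection{The systems}
Fix $\theta\in\{0,1\}$ and $a\le0$, with $a<0$ if $\theta=0$. For $\e\in(0,1]$ put
\[
b=\tfrac13-a,\qquad J=1-b\e\p_x^2,\qquad A=1+a\e\p_x^2,\qquad m=AJ^{-1}.
\]
The unknown is $U=(v,w,\zeta)$, where $V=(v,w)$ is the horizontal velocity and $\zeta$ is the elevation. We study
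\begin{equation}\label{sys}
\left\{\begin{aligned}
&JV_t+A\nabla\zeta+\e\nabla q=0,\qquad q=\tfrac12|V|^2+\tfrac\theta4\zeta^2,\qquad v_y=w_x,\\
&J\zeta_t+Jv_x+Aw_y+\e V\cdot\nabla\zeta+\e(1-\tfrac\theta2)\zeta\dv V=0,\qquad (x,y)\in\R^2.
\end{aligned}\right.
\end{equation}
As in \cite{LSX}, the variable $y$ has been rescaled so that $\sqrt\e\,\p_y$ becomes $\p_y$. In the notation of \cite{LSX}, the coefficients are $a=f=g$ and $b=d=e=-c$. They satisfy the constraints $a+b+c+d=\frac13$ and $d+e+f+g=\frac23$.
\begin{itemize}
\item For $\theta=1$, \eqref{sys} is the modified system of \cite{LSX}. Their Case 1 is $a=0$ and their Case 2 is $a=-\frac16$.
\item For $\theta=0$, \eqref{sys} is the original system of \cite{LS} with these coefficients and curl-free velocity.
\end{itemize}

Throughout, $s\ge8$ is an integer. Let $\cH^s$ be the space with norm
\[
\|U\|_{\cH^s}^2=\|JA^{-1/2}v\|_{H^s}^2+\|J^{1/2}w\|_{H^s}^2+\|J^{1/2}\zeta\|_{H^s}^2,
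\]
and let $\cH^s_\cf$ be its closed subspace defined by $v_y=w_x$. The spaces of index $s$ in \cite{LSX} lie between $\cH^{s+1}_\cf$ and $\cH^s_\cf$. The \emph{lifespan} $T^*(U_0)$ is the supremum of the $T\geq0$ for which \eqref{sys} has a solution in $C([0,T];\cH^s_\cf)$ with $U(0)=U_0$.

\subsection{Main results}

\begin{theorem}[Wave breaking from small data]\label{T1}
Fix $\e\in(0,1]$. There is a constant $C$ and, for all small $\delta>0$, a curl-free Schwartz datum $U_0^\delta$ with the following properties. First, $\|U_0^\delta\|_{\cH^s}\le\delta$, and $U_0^\delta\to0$ as $\delta\to0$ in $W^{k,p}(\R^2)$ for all $k\geq0$ and $1\le p\le\infty$. Second, for every $U_0$ in a neighborhood of $U^\delta_0$ in $\cH^s_\cf$, the solution of \eqref{sys} is unique and
\[
0<T^*\le C\delta^{-4/3},\qquad \sup_{t<T^*}\big(\|U(t)\|_{L^\infty}+\|U_x(t)\|_{L^\infty}\big)\le C\delta^{4/3}.
\]
Moreover, for $t$ close to $T^*$,
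\[
\frac1{C(T^*-t)}\le-\inf_{\R^2}\zeta_y(t)\le\|U_y(t)\|_{L^\infty}\le\frac C{T^*-t}.
\]
\end{theorem}

\begin{theorem}[Generic blow-up]\label{T2}
Fix $\e\in(0,1]$. There is an open and dense set of data in $\cH^s_\cf$ whose lifespan is finite, both forward and backward in time.
\end{theorem}

\begin{theorem}[The optimal time scale]\label{T3}
There are $c,C>0$, depending only on $a$ and $s$, such that the following holds.
\begin{enumerate}
\item If $\e\in(0,1]$, $U_0\in\cH^s_\cf$, $\|U_0\|_{\cH^s}\le\delta$ and $\e\delta\le c$, then $T^*>c(\e\delta)^{-4/3}$ and
\[
\|U(t)\|_{\cH^s}\le C\delta\qquad\text{for }0\le t\le c(\e\delta)^{-4/3}.
\]
\item For every $\e\le c$ there is a curl-free Schwartz datum with $\|U_0\|_{\cH^s}\le1$ whose solution satisfies $\|U(t)\|_{\cH^s}>\e^{-1/6}$ at some time $t\le C\e^{-4/3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Theorems \ref{T1} and \ref{T3} give, for small $\delta$,
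\[
c(\e\delta)^{-4/3}\le\inf\big\{T^*(U_0):U_0\in\cH^s_\cf,\ \|U_0\|_{\cH^s}\le\delta\big\}\le C_\e\,\delta^{-4/3}.
\]
The existence time in \cite{LSX} is of order $(\e\delta)^{-1}$, under the weaker assumption $s>3$.

(2) Data that are bounded in the unscaled variables of \cite{LS} are functions of $(x,\sqrt\e\,y)$ here, so that $\delta\sim\e^{-1/4}$. For them $(\e\delta)^{-4/3}\sim1/\e$. Thus Theorem \ref{T3} also reaches the KP time scale for such data.
\end{remark}

\subsection{Main idea of the proof}
$\bullet$ \textbf{The difficulty.} We regard \eqref{sys} as a hyperbolic system in $(t,y)$ whose unknown takes values in a space of functions of $x$. At $U=0$ the positive characteristic speeds fill the range of the symbol of $m$, an interval with right endpoint $1$. There is no isolated speed there, and localized waves disperse. So the blow-up theory for strictly hyperbolic systems \cite{John,Hor}, and its extension to source terms \cite{Bar}, do not apply. Solutions independent of $x$ do break, but they have infinite energy.

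$\bullet$ \textbf{A bound state.} Take a wave of amplitude $\mu^2$ and width $\mu^{-1}$ in $x$, moving in the $y$-direction. On times of order $\mu^{-2}$ its profile formally solves
\[
u_\tau+\big(\tfrac13\p_X^2+\tfrac32u\big)u_y+\tfrac12\p_y^{-1}u_{XX}=0.
\]
The coefficient of $u_y$ is a one-dimensional Schr\"odinger operator. If $u>0$, it has an eigenvalue above its continuous spectrum. This eigenvalue is the fastest characteristic speed, and it is genuinely nonlinear because the ground state is positive. We add to the wave a short pulse polarized along the ground state, and prove that the pulse breaks. The datum has size $\delta\sim\mu^{3/2}$, which explains the time $\mu^{-2}\sim\delta^{-4/3}$.

$\bullet$ \textbf{Estimates up to the singularity.} Approximation by the formal limit cannot prove blow-up, so we work with the full system, uniformly in $\mu$. The continuous spectrum rules out pointwise estimates along the other characteristics. We use instead the energy flux through the fastest ones. Modulo the ground state, this flux controls one derivative in $X$ more than the energy does, and it also controls the terms that are singular as $\mu\to0$.

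Characteristic coordinates and the Riccati equation go back to \cite{John,Hor}. Fluxes and tangential derivatives are used in this way in multidimensional shock formation \cite{Chr,SHLW}. Hyperbolic systems with operator coefficients appear in \cite{Tes}, and the preparation of our data follows the idea of \cite{BK}.

$\bullet$ \textbf{The time scale.} Theorem \ref{T3}(1) combines a modified energy with a Strichartz estimate, a scheme also used in \cite{TS}. Theorem \ref{T3}(2) is a test function argument in the spirit of \cite{Sid,YZ}, together with a weighted energy estimate as in \cite{Ali}.

\section{Preliminary}
\subsection{Definitions and notations}
We write $(\cdot|\cdot)$ and $|\cdot|_p$ for the $L^2$ product and the $L^p$ norm in the first space variable alone. On $L^2(\R^2)$ we use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The letter $D$ denotes a differential with respect to $U$. All constants may depend on $a$ and $s$. We have $1\le A\le J$ and $J-A=-\frac\e3\p_x^2$. Both $m$ and $J^{-1}$ are convolutions in $x$ with probability measures.

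In the equation for $w$, replace $vv_y$ by $vw_x$. This gives the \emph{extended system}
\begin{equation}\label{ext}
U_t+\big(m\sigma+\e J^{-1}\Theta(U)\big)U_y+\mathsf KU+\e J^{-1}n(U,U_x)=0,
\end{equation}
which we consider without the curl-free condition. Here
\[
\mathsf KU=(m\zeta_x,0,v_x),\qquad n(U,U_x)=\big(q_x,\ vw_x,\ v\zeta_x+(1-\tfrac\theta2)\zeta v_x\big).
\]
The $3\times3$ matrices $\sigma$, $\Theta$ and $S_1$ have zero first row and column, and act on the last two components by
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Theta(U)=\begin{pmatrix}w&\frac\theta2\zeta\\(1-\frac\theta2)\zeta&w\end{pmatrix},\qquad
S_1(U)=(1-\theta)\begin{pmatrix}\zeta&w\\w&0\end{pmatrix}.
\]
Let $E=J$ if $\theta=1$ and $E=A$ if $\theta=0$, so that $E\sim J$ in both cases. Put
\[
M=E\diag(m^{-1},1,1),\qquad |W|_M^2=(MW|W),\qquad S(U)=M+\e S_1(U).
\]
Then $M\mathsf K$ is skew-symmetric and $\int|W|_M^2\,dy\sim\|W\|_{\cH^0}^2$. The operator
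\[
\cB^0(U)=S(U)\big(m\sigma+\e J^{-1}\Theta(U)\big)
\]
is symmetric, since it equals $A\sigma+\e\Theta$ if $\theta=1$ and $SJ^{-1}\sigma S$ if $\theta=0$. Because $0<m\le1$, there is $c_0>0$ such that $\e|U|_\infty\le c_0$ implies $\frac12M\le S\le2M$ and $-2S\le\cB^0\le2S$.

\subsection{Technical lemmas}

\begin{lemma}\label{local}
Fix $\e\in(0,1]$.
\begin{enumerate}
\item If $U_0\in\cH^s$ and $\e\|U_0\|_{L^\infty}<c_0$, then \eqref{ext} has a unique local solution, continuous with values in $\cH^s$. It is curl-free if $U_0$ is. A solution on a bounded interval $[0,T)$ with $\sup\e\|U\|_{L^\infty}<c_0$ and $\sup\|U\|_{W^{1,\infty}}<\infty$ extends beyond $T$.
\item Let $U^1,U^2\in C([0,T];\cH^s)$ solve \eqref{ext}, with $\e\|U^1\|_{L^\infty}\le c_0$. If they agree at $t=0$ for $y_-<y<y_+$, then they agree for $y_-+2t<y<y_+-2t$. If $U^1=0$, the speed $2$ can be replaced by $1$.
\end{enumerate}
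\end{lemma}

\begin{proof}
Let $U$ be a solution with $\e\|U\|_{L^\infty}\le c_0$, and suppose that
\[
W_t+(m\sigma+\e J^{-1}\Theta(U))W_y+\mathsf KW=J^{-1}f.
\]
Take the product with $SW$ and use $|W|_{H^1}+|J^{-1}SW|_2\le C_\e|W|_M$. For each $y$ this gives
\begin{equation}\label{lin}
\p_t(SW|W)+\p_y(\cB^0W|W)\le C\big(|W|_M+|f|_2\big)|W|_M,
\end{equation}
where $C$ depends on $\e$ and $\|U\|_{W^{1,\infty}}$.

For $U=U^1$ and $W=U^2-U^1$ we have $|f|_2\le C|W|_M$. Integration of \eqref{lin} over a trapezoid proves (2), since also $-M\le\cB^0(0)\le M$. It proves uniqueness and Lipschitz dependence in $\cH^0$ as well.

For $W=\p_{x,y}^\beta U$ with $|\beta|\le s$, the Moser estimates give $\|f\|\le C_\e\|U\|_{W^{1,\infty}}\|U\|_{\cH^s}$, because $n$ contains only $x$-derivatives. With these two estimates, the usual iteration for symmetrizable hyperbolic systems \cite[Chapter 2]{Maj} yields existence and the continuation criterion. Finally, $\omega=v_y-w_x$ solves $\omega_t=-\e J^{-1}\p_x(v\omega)$, which is a linear ordinary differential equation in $L^2$.
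\end{proof}

\begin{lemma}\label{str}
Let $\Lambda(\xi)=(m\xi_1^2+m^2\xi_2^2)^{1/2}$, where $m=m(\xi_1)$. Uniformly in $\e\in(0,1]$,
\[
\|e^{it\Lambda(-i\nabla)}f\|_{L^4(\R;L^\infty(\R^2))}\lesssim\|f\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and supported in an annulus $|\xi|\sim1$. We claim that for $k>0$
\begin{equation}\label{disp}
\Big|\int e^{i(t\Lambda(\xi)+x\xi_1+y\xi_2)}\chi(\xi/k)\,d\xi\Big|\lesssim k^{3/2}(1+\e k^2)|t|^{-1/2}.
\end{equation}
By scaling we may take $k=1$, with $\e$ replaced by $\kappa=\e k^2\in(0,\infty)$. We compute
\[
\p_{\xi_2}^2\Lambda=\frac{m^3\xi_1^2}{\Lambda^3},\qquad
1-(\p_{\xi_2}\Lambda)^2=\frac{\xi_1^2+m(1-m^2)\xi_2^2}{\xi_1^2+m\xi_2^2}.
\]
On the annulus, $(1+\kappa)^{-1}\lesssim m\le1$ and $1-m\le\kappa\xi_1^2/3$. Hence
\[
\p_{\xi_2}^2\Lambda\gtrsim(1+\kappa)^{-3/2}\xi_1^2,\qquad c\xi_1^2\le1-|\p_{\xi_2}\Lambda|\le C(1+\kappa)\xi_1^2.
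\]
We integrate first in $\xi_2$ and use van der Corput's lemma. Let $\Sigma$ be the set of $\xi_1\neq0$ such that
\[
\tfrac c2\xi_1^2\le1-|y/t|\le2C(1+\kappa)\xi_1^2 .
\]
If $\xi_1\notin\Sigma$, the derivative of the phase is monotone and has modulus $\gtrsim|t|\xi_1^2$. These $\xi_1$ contribute $\lesssim\int\min(1,|t|^{-1}\xi_1^{-2})\,d\xi_1\lesssim|t|^{-1/2}$. On $\Sigma$ we use the second derivative, and obtain the bound
\[
(1+\kappa)^{3/4}|t|^{-1/2}\int_\Sigma\frac{d\xi_1}{|\xi_1|}\lesssim(1+\kappa)^{3/4}\log(2+\kappa)\,|t|^{-1/2}.
\]
This proves \eqref{disp}. By the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality, the propagator at frequency $k$ maps $L^2$ to $L^4L^\infty$ with norm $\lesssim k^{3/4}(1+k)$. It remains to sum over dyadic $k$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
\subsection{The reduction of \eqref{ext}}
Let $0<\mu\le1$ and $\nu=\mu^2$. We set
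\begin{equation}\label{scal}
U(t,x,y)=\frac\nu\e\,\widetilde U\Big(\frac{\nu t}{\sqrt\e},\frac{\mu x}{\sqrt\e},\frac{y-t}{\sqrt\e}\Big),
\end{equation}
call the new variables $(\tau,X,y)$, and drop the tilde. Until Section \ref{ssproof}, the operators $J,A,m,E,M,S$ are those defined above with $(\e,x)$ replaced by $(\nu,X)$. After multiplication by $S$, system \eqref{ext} becomes
\begin{equation}\label{res}
S(U)U_\tau+\cB(U)U_y+\cK U+N(U)=0,\qquad \cB(U)=\cB_1(U)-P,
\end{equation}
where
\begin{align*}
P&=\nu^{-1}M(1-m\sigma),&\cB_1(U)&=S_1(U)(m\sigma-1)+S(U)J^{-1}\Theta(U),\\
\cK U&=\mu^{-1}E(\zeta_X,0,v_X),&N(U)&=S(U)J^{-1}n(U,\mu U_X)+S_1(U)(0,0,\mu v_X).
\end{align*}
The operators $S$, $\cB$, $P$ are symmetric, and $\cK$ is skew-symmetric. In the coordinates $(v,w_+,w_-)$, where $w_\pm=(w\pm\zeta)/\sqrt2$,
\begin{equation}\label{Pdiag}
P=M\diag\big(\nu^{-1},\ -\tfrac13J^{-1}\p_X^2,\ \nu^{-1}(1+m)\big)\ge0.
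\end{equation}
Let $Q$ be the space of functions of $X$ with norm $|U|_Q^2=((M+P)U|U)$, and let $Q'$ be its dual. Then
\begin{equation}\label{Qnorm}
|U|_Q\sim\mu^{-1}|m^{-1/2}J^{1/2}v|_2+|w_+|_{H^1}+\mu^{-1}|J^{1/2}w_-|_2 .
\end{equation}
Here and in the rest of this section, constants are independent of $\mu$. We have
\begin{gather}
|W|_\infty+|W|_{H^1}\lesssim|W|_Q,\qquad |W|_2+\mu|W_X|_2+|J^{-1}MW|_2\lesssim|W|_M,\label{emb}\\
|\cK U|_{Q'}\lesssim|U|_Q+|U_X|_Q.\label{Kb}
\end{gather}
The bounds \eqref{emb} are read off the symbols. For \eqref{Kb}, note that
\[
|(\cK U|W)|\lesssim|J^{1/2}\zeta_X|_2\cdot\mu^{-1}|J^{1/2}W_1|_2+\mu^{-1}|Jv|_2\,|\p_XW_3|_2 .
\]

We shall often use the following structure. The expressions $S_1(U)W$ and $\cB_1(U)W$ are polynomial in $U$ and linear in $W$. They are built from products and from the convolutions $m$ and $J^{-1}$. So they obey the Leibniz rule, and each monomial is bounded in $L^2$ by the $L^2$ norm of any one factor times the $L^\infty$ norms of the others. The term $N(U)$ is a sum of such expressions with $W=\mu U_X$, possibly preceded by $J^{-1}M$. By \eqref{emb}, $N$ is a polynomial map from $Q$ to $Q'$ with bounded coefficients.

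\subsection{The fastest characteristic speed}
For $U\in L^\infty(\R;\R^3)$ with $\nu|U|_\infty\le c_0$, define
\[
\lambda(U)=\sup_{0\ne W\in Q}\frac{(\cB(U)W|W)}{(S(U)W|W)},\qquad L(U)=\lambda(U)S(U)-\cB(U)\ge0 .
\]
Our reference state is given by
\[
u_*=\tfrac49\operatorname{sech}^2X,\qquad\psi=\tfrac12\operatorname{sech}X,\qquad U_*=(0,u_*,u_*),\qquad r_*=(0,\psi,\psi).
\]
The operator $H_*=\frac13\p_X^2+\frac32u_*=\frac13(\p_X^2+2\operatorname{sech}^2X)$ has spectrum $(-\infty,0]\cup\{\frac13\}$. The eigenvalue $\frac13$ is simple, with eigenfunction $\psi$, and $|r_*|_2=1$.

Let $U,U'$ range over a bounded set of $L^\infty$. Then $\lambda\lesssim1$ because $P\ge0$, and $\lambda\gtrsim-1$ by testing with $r_*$. Since $S_1$ and $\cB_1$ are Lipschitz in $U$ as operators on $L^2$, the function $\lambda$ is Lipschitz too. Consequently
\begin{equation}\label{rough}
(LW|W)+|W|_M^2\sim|W|_Q^2,\qquad \big|\big((L(U)-L(U'))W\big|W\big)\big|\lesssim|U-U'|_\infty|W|_M^2 .
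\end{equation}
Near $U_*$ much more is true.

\begin{lemma}\label{spec}
There is $\rho>0$ such that the following holds for $\mu<\rho$ and $|U-U_*|_\infty<\rho$. The kernel of $L(U)$ is spanned by a vector $r(U)$ with $(Sr|r)=1$. The maps $\lambda:L^\infty\to\R$ and $r:L^\infty\to Q$ are smooth, and they and their first two differentials are bounded. Moreover
\begin{gather}
|W|_Q^2\lesssim(LW|W)+\min\big\{|W|_2^2,\ (Sr|W)^2\big\},\label{coer}\\
\gamma(U):=D\lambda(U)[r]\sim1,\qquad (Sr|r_*)\ge\tfrac34,\qquad|r-r_*|_\infty\le\tfrac14,\label{gnl}
\end{gather}
with $\gamma>0$. Finally, $\lambda(U_*)\to\frac13$ as $\mu\to0$.
\end{lemma}

\begin{proof}
Let $R=(\kappa M+P)^{-1}$ and $\cV=R^{1/2}(\cB_1-\kappa\nu S_1)R^{1/2}$. Fix $\kappa$ so large that $\cV$ has norm at most $\frac12$ on $L^2$ when $|U-U_*|_\infty\le1$ and $\mu$ is small. The substitution $W=R^{1/2}(1-\cV)^{-1/2}g$ gives
\[
((\kappa S-\cB)W|W)=|g|_2^2,\qquad(SW|W)=(\mathcal Tg|g),\qquad
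\mathcal T=(1-\cV)^{-1/2}R^{1/2}SR^{1/2}(1-\cV)^{-1/2}.
\]
Thus $(\kappa-\lambda)^{-1}$ is the top of the spectrum of the bounded self-adjoint operator $\mathcal T$.

Let $(\mu,U)\to(0,U_*)$. By \eqref{Pdiag}, the symbols of $R$ and $MR$ converge locally uniformly to that of
\[
R_0=\diag\big(0,(\kappa-\tfrac13\p_X^2)^{-1},0\big).
\]
They are $O(\nu+\xi^{-2})$, so the convergence holds in operator norm. For the same reason $(m-1)R^{1/2}\to0$ and $(EJ^{-1}-1)R^{1/2}\to0$ in norm. Also $(\sigma-1)R_0=0$, and the $(w_+,w_+)$ entry of $\Theta(U_*)$ is $\frac32u_*$. Therefore, in norm,
\[
\cV\to\cV_0=R_0^{1/2}\,\tfrac32u_*\,R_0^{1/2},\qquad\mathcal T\to\mathcal Y^*\mathcal Y,\qquad\text{where }\mathcal Y=R_0^{1/2}(1-\cV_0)^{-1/2}.
\]
Now $\mathcal Y\mathcal Y^*=\diag(0,(\kappa-H_*)^{-1},0)$. Hence $\mathcal Y^*\mathcal Y$ has the simple eigenvalue $(\kappa-\frac13)^{-1}$, and the rest of its spectrum lies in $[0,\kappa^{-1}]$.

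By perturbation theory, for small $\rho$ the top of the spectrum of $\mathcal T$ is a simple eigenvalue with a uniform gap. Let $g$ be its unit eigenvector, and put $r=(\kappa-\lambda)^{1/2}R^{1/2}(1-\cV)^{-1/2}g$. With the right choice of sign, $\lambda\to\frac13$ and $r\to r_*$ in $L^2$. The differentials of $\mathcal T$ are uniformly bounded, and so is $R^{1/2}:L^2\to Q$. This gives the bounds on $\lambda$, $r$ and their differentials. By interpolation with the $H^1$ bound, $r\to r_*$ in $L^\infty$ as well.

For small $\rho$ we have $\lambda\ge\frac14$, and $L-\lambda M-P$ is bounded on $L^2$. Hence $|W|_Q^2\lesssim(LW|W)+|W|_2^2$. The gap gives $|W|_2^2\lesssim(LW|W)+(Sr|W)^2$, and \eqref{coer} follows. Finally,
\[
\gamma=\big((D\cB_1[r]-\lambda\nu S_1(r))r\,\big|\,r\big)\longrightarrow(\Theta(r_*)r_*|r_*)=3\int\psi^3\,dX>0 ,
\]
and $(Sr|r_*)\to1$. This proves \eqref{gnl}.
\end{proof}

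We record three consequences. From \eqref{coer}, applied to $W$ and to $W-(Sr|W)r$,
\begin{equation}\label{ell}
|W|_Q\lesssim|LW|_{Q'}+\min\{|W|_2,|(Sr|W)|\},\qquad(LW|W)\lesssim|LW|_{Q'}^2 .
\end{equation}
If $U\in H^2(\R)$, translation invariance gives $r_X=Dr[U_X]$. So \eqref{Kb} yields
\begin{equation}\label{Kr}
|\cK r|_{Q'}\lesssim1+|U_X|_\infty .
\end{equation}

\subsection{The a priori estimates}
For a solution of \eqref{res}, and with $\p=(\p_\tau,\p_X,\p_y)$, define the following functions of $(\tau,y)$:
\[
\mathfrak e=\sum_{|\beta|\le2}(S\p^\beta U|\p^\beta U),\qquad
\mathfrak f=\sum_{|\beta|\le2}(L\p^\beta U|\p^\beta U),\qquad
\mathfrak g=\sum_{|\beta|\le1}|\p^\beta U|_Q^2 .
\]
The tangential derivatives are $Z_0=\p_\tau+\lambda(U)\p_y$ and $Z_1=\p_X$. They commute, because $\lambda(U)$ does not depend on $X$. Where Lemma \ref{spec} applies, put
\[
g_1=\sum_{|\beta|\le1}|Z^\beta U|_Q,\qquad g_2=\sum_{|\beta|=2}|Z^\beta U|_Q .
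\]
Let $I=[-\ell,0]$. We make the following assumptions at $\tau=0$, where time derivatives are computed from \eqref{res}:
\begin{gather}
\|U\|_{L^\infty}<C_0,\qquad\int_{\R\setminus I}\mathfrak e\,dy<C_0,\qquad\sup_{\R\setminus I}\mathfrak g<C_0;\tag{H1}\\
\max_I|U-U_*|_\infty<\frac\rho2,\qquad\max_Ig_1<C_0,\qquad\sum_{|\beta|=2}\int_I|Z^\beta U|_M^2\,dy<1;\tag{H2}\\
\max_I|U_y|_Q<C_0\Gamma,\qquad\min_I\,(Sr|U_y)<-\frac\Gamma2.\tag{H3}
\end{gather}

\begin{proposition}\label{main}
For every $C_0\ge1$ there are $\Gamma\ge1$ and $\ell_0,\mu_0>0$ with the following property. Let $\ell\le\ell_0$ and $\mu\le\mu_0$, and let a datum in $\cH^s$ satisfy {\rm(H1)--(H3)}. Then the solution of \eqref{res} has lifespan $\tau^*\in(0,1)$, and $\|U\|_{L^\infty}+\|U_X\|_{L^\infty}\lesssim1$ on $[0,\tau^*)$. The derivative $U_y$ remains bounded outside a set $|y|\lesssim1$. For $\tau$ close to $\tau^*$,
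\[
-\inf\zeta_y\sim\|U_y\|_{L^\infty}\sim(\tau^*-\tau)^{-1}.
\]
\end{proposition}

\begin{proof}
Implicit constants depend on $C_0$, but not on $\Gamma$, $\ell$ or $\mu$. We shall choose $\tau_0<1$ depending only on $C_0$, then $\Gamma$, and then $\ell_0$. Take $\mu_0<\rho$ with $2C_0\mu_0^2<c_0$. Suppose that the solution exists on $[0,T]$, with $T\le\tau_0$, and that
\begin{equation}\label{ans}
\|U\|_{L^\infty}\le2C_0\quad\text{on }[0,T].
\end{equation}
Since $U\in C^k([0,T];H^{s-k})$ and $s\ge8$, the differentiations below are legitimate.

The function $\lambda(U(\tau,\cdot,y))$ is bounded and Lipschitz. Its characteristics $y=Y(\tau,\alpha)$, defined by $Y_\tau=\lambda$ and $Y(0,\alpha)=\alpha$, therefore foliate $[0,T]\times\R$. We treat in turn the regions $\alpha\ge0$, $\alpha\in I$ and $\alpha\le-\ell$.

\smallskip
\textbf{Step 1. The region ahead of the pulse.} We claim that
\begin{equation}\label{out}
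\mathfrak g\lesssim1,\qquad\int_0^T\mathfrak f(\tau,Y(\tau,\alpha))\,d\tau\lesssim1
\end{equation}
for $\alpha\ge0$. By a continuity argument we may assume that $\mathfrak g\le K_1$ in this region, where $K_1$ is a large constant to be chosen. Then $U$ and $\p U$ are bounded in terms of $K_1$.

Apply $\p^\beta$, $|\beta|\le2$, to \eqref{res} and take the product with $\p^\beta U$. The operators $M$, $P$ and $\cK$ commute with $\p^\beta$, and $\cK$ drops out. Each commutator term, and each term of $\p^\beta N(U)$, has at most one factor with more than one derivative. A factor with three derivatives has the form $\mu\p_X\p^\beta U$. So \eqref{emb} gives
\[
\p_\tau\mathfrak e+\p_y\sum_{|\beta|\le2}(\cB\p^\beta U|\p^\beta U)\le C(K_1)\mathfrak e .
\]
Integrating between two characteristics $\alpha<\alpha'$, we obtain
\begin{equation}\label{flux}
\frac d{d\tau}\int_{Y(\alpha)}^{Y(\alpha')}\mathfrak e\,dy+\mathfrak f|_{\alpha}\le\mathfrak f|_{\alpha'}+C(K_1)\int_{Y(\alpha)}^{Y(\alpha')}\mathfrak e\,dy .
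\end{equation}
Take $\alpha'=+\infty$ and $\tau_0C(K_1)\le1$. By (H1), both $\int\mathfrak e\,dy$ and $\int_0^T\mathfrak f|_\alpha\,d\tau$ are bounded independently of $K_1$. The Sobolev inequality on a half-line in $y$ then gives $|W|_M\lesssim1$ for $W=\p^\beta U$, $|\beta|\le1$.

Along a characteristic, $(LW|W)$ is Lipschitz. By \eqref{rough} and the Cauchy--Schwarz inequality for $L\ge0$, its derivative is at most $C(K_1)(1+\mathfrak f^{1/2})$. Hence $(LW|W)\lesssim1+C(K_1)\sqrt{\tau_0}$. By \eqref{rough} again, $\mathfrak g\lesssim1+C(K_1)\sqrt{\tau_0}$. Choosing $K_1$ large and then $\tau_0$ small, we improve the assumption on $\mathfrak g$ and obtain \eqref{out}.

\smallskip
\textbf{Step 2. The pulse.} For $\alpha\in I$ we use the coordinates $(\tau,\alpha)$. In them $Z_0$ is the $\tau$-derivative, and $\p_\alpha=j\p_y$ with $j=Y_\alpha>0$. We make the ansatz
\begin{equation}\label{boot}
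|U-U_*|_\infty\le\tfrac34\rho,\qquad\int_0^Tg_2^2\,d\tau\le K^2\qquad\text{for all }\alpha\in I,
\end{equation}
and require $K^2\tau_0\le1$. Integration in $\tau$ and (H2) give $g_1\lesssim1$, independently of $K$. Then $|U(\tau,\alpha)-U(0,\alpha)|_\infty\lesssim\tau_0$, which improves the first part of \eqref{boot} if $\tau_0$ is small. The constants in the rest of this step do not depend on $K$.

\emph{Step 2.1. The transversal derivative.} Equation \eqref{res} reads
\begin{equation}\label{LG}
LU_\alpha=jG,\qquad G=SZ_0U+\cK U+N(U).
\end{equation}
By \eqref{Kb}, $|G|_{Q'}\lesssim1$ and $|Z_iG|_{Q'}\lesssim1+g_2$. Put
\[
p=(Sr|U_\alpha),\qquad z=-p/j,\qquad h=j+|p| .
\]
Applying \eqref{ell} to $U_y+zr$, we find
\begin{equation}\label{Uy}
|U_y+zr|_Q\lesssim1,\qquad|U_\alpha|_Q\lesssim h .
\end{equation}

Since $Lr=0$, we have $(G|r)=0$. Differentiate this identity by $d\in\{Z_0,\p_\alpha\}$:
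\[
(Sr|Z_0dU)=-(G|dr)-\big((dS)Z_0U+DN[dU]\,\big|\,r\big)+(dU|\cK r).
\]
By Lemma \ref{spec} and \eqref{Kr}, the right side is $O(|dU|_Q)$. Thus
\begin{equation}\label{comp}
|(Sr|Z_0^2U)|\lesssim1,\qquad|(Sr|Z_0U_\alpha)|\lesssim h .
\end{equation}
Since $Z_0j=D\lambda[U_\alpha]$, it follows from \eqref{Uy} and \eqref{comp} that
\begin{equation}\label{ric}
Z_0p=O(h),\qquad Z_0j=\gamma p+O(j),\qquad Z_0z=\gamma z^2+O(1+|z|).
\end{equation}
The first two equations and (H3) give $h\lesssim\Gamma$.

\emph{Step 2.2. Mixed derivatives.} As operators from $Q$ to $Q'$,
\[
Z_iL=O(1),\qquad \p_\alpha L=O(h),\qquad Z^\beta L=O(1+g_2)\quad(|\beta|=2),
\]
where $Z_1L$ means $[\p_X,L]$. From \eqref{LG} we get $LZ_iU_\alpha=Z_i(jG)-(Z_iL)U_\alpha$. We apply \eqref{ell}, using \eqref{comp} for $i=0$ and $|\p_XU_\alpha|_2\lesssim|U_\alpha|_Q$ for $i=1$. Since also $Z_0^2j=D^2\lambda[Z_0U,U_\alpha]+D\lambda[Z_0U_\alpha]$, we obtain
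\begin{equation}\label{mix}
|Z_0U_\alpha|_Q+|Z_1U_\alpha|_Q+|Z_0^2j|\lesssim h(1+g_2).
\end{equation}

\emph{Step 2.3. The highest order estimate.} Let $W=Z^\beta U$ with $|\beta|=2$. By \eqref{LG},
\[
j(SZ_0W+\cK W)-LW_\alpha=F_\beta:=[Z^\beta,L]U_\alpha-[Z^\beta,j]G-j[Z^\beta,S]Z_0U-jZ^\beta N(U).
\]
The preceding bounds give $|F_\beta|_{Q'}\lesssim h(1+g_2)$. No negative power of $j$ occurs. Taking the product with $W$,
\[
Z_0\big(j(SW|W)\big)-\p_\alpha(LW|W)=2(F_\beta|W)+\big((Z_0(jS)-\p_\alpha L)W\big|W\big)=O\big(\Gamma(1+g_2^2)\big).
\]
We integrate over $[0,T]\times[\alpha,0]$. The term at $\tau=T$ is nonnegative, and the term at $\tau=0$ is bounded by (H2). On $\alpha=0$, $W$ is a combination of the $\p^{\beta'}U$, $|\beta'|\le2$, with bounded scalar coefficients. So $(LW|W)\lesssim\mathfrak f$ there, and Step 1 applies. We obtain
\[
\int_0^T(LW|W)(\tau,\alpha)\,d\tau\lesssim1+\Gamma\ell(1+K^2).
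\]
If $W=Z_0^2U$, then $|(Sr|W)|\lesssim1$ by \eqref{comp}. Otherwise $W=\p_XZ_iU$ and $|W|_2\lesssim g_1\lesssim1$. In both cases \eqref{coer} applies, and
\[
\int_0^Tg_2^2\,d\tau\le C_1\big(1+\Gamma\ell(1+K^2)\big),
\]
with $C_1$ depending only on $C_0$. We take $K^2=4C_1$ and $\ell_0=\Gamma^{-1}(1+K^2)^{-1}$. This improves the second part of \eqref{boot}, so \eqref{boot} holds by continuity.

\smallskip
\textbf{Step 3. The region behind the pulse.} On $\alpha=-\ell$, (H1) gives $|z|\lesssim1$ at $\tau=0$. If $\tau_0$ is small, \eqref{ric} shows that $|z|\lesssim1$ and $j\sim h\sim1$ along this characteristic. By \eqref{Uy} and \eqref{mix}, we have there
\[
|U_y|_Q\lesssim1,\qquad|Z_0U_y|_Q+|Z_1U_y|_Q+|G_y|_{Q'}\lesssim1+g_2 .
\]
Since $LU_{yy}=G_y-L_yU_y$, the second part of \eqref{ell} gives $(LU_{yy}|U_{yy})\lesssim1+g_2^2$. Every $\p^\beta U$ with $|\beta|\le2$ is a combination, with bounded scalar coefficients, of $U_y$, $U_{yy}$, $Z_iU_y$ and tangential derivatives of $U$ of order at most two. Hence $\int_0^T\mathfrak f|_{\alpha=-\ell}\,d\tau\lesssim1$.

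We can now repeat Step 1, with $\alpha'=-\ell$ in \eqref{flux}. After decreasing $\tau_0$, this gives \eqref{out} for all $\alpha\le-\ell$.

\smallskip
\textbf{Step 4. Blow-up.} We have shown that $U$, $U_X$ and $Z_0U$ are bounded everywhere, and that $U_y$ is bounded for $\alpha\notin I$. In particular $\|U\|_{L^\infty}\le C_0+O(\tau_0)$. A last decrease of $\tau_0$ improves \eqref{ans}. So all the estimates hold for $\tau<\min(\tau^*,\tau_0)$.

By \eqref{ric}, $z\gtrsim-\Gamma$. Therefore Lemma \ref{local} and \eqref{Uy} show that the solution continues as long as $\tau<\tau_0$ and $\bar z(\tau)=\max_Iz(\tau,\cdot)$ stays bounded. By \eqref{gnl} and \eqref{ric}, there is $z_0\lesssim1$ such that $Z_0z\sim z^2$ whenever $z\ge z_0$. Let $\Gamma\ge2z_0$. By (H3), $\bar z(0)>\Gamma/2$. Hence $\bar z$ is increasing and locally Lipschitz, and $\bar z'\sim\bar z^2$ almost everywhere. This can hold only for a time $O(1/\Gamma)$.

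We fix $\Gamma$ so large that this time is less than $\tau_0$. Then $\tau^*<\tau_0$ and $\bar z\to\infty$ as $\tau\to\tau^*$, so that $\bar z\sim(\tau^*-\tau)^{-1}$. By \eqref{gnl}, the third component of $r$ is at least $\frac14$ at $X=0$. The conclusion now follows from \eqref{Uy}.
\end{proof}

\subsection{The initial data}
Two things must be arranged. The first two time derivatives must stay bounded as $\mu\to0$, although \eqref{res} is singular in that limit. And $C_0$ must not depend on the slope $\Gamma$ of the pulse.

\begin{lemma}\label{data}
There is $C_0$ with the following property. For every $\Gamma\ge1$ and every sufficiently small $\ell$, there is a family of data $U_0^\mu$ which is bounded in the Schwartz class, is supported in $|y|\le2$, satisfies $v_y=\mu w_X$, and satisfies {\rm(H1)--(H3)} for all sufficiently small $\mu$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Slow and fast unknowns.} The relation $v_y=\mu w_X$ is the rescaled curl-free condition. Write
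\[
U=(\mu\phi_X,\ u,\ u+\nu\eta),\qquad u=\phi_y .
\]
For such $U$, system \eqref{res} follows from
\begin{align}
\phi_\tau&=f_\nu:=-m\eta-J^{-1}\big(\tfrac13u_{XX}+q\big),\label{slow}\\
\nu\eta_\tau&=\eta_y-\p_yf_\nu-\phi_{XX}-J^{-1}\big(\tfrac13u_{XXy}+u\zeta_y+\nu\phi_X\zeta_X+(1-\tfrac\theta2)\zeta(u_y+\nu\phi_{XX})\big).\notag
\end{align}
So the time derivatives of $U$ at $\tau=0$ can be computed from these equations. Since $J^{-1}=1+\nu b\,\p_X^2J^{-1}$ and $m=1+\frac\nu3\p_X^2J^{-1}$, the second one has the form
\begin{equation}\label{fast}
\nu\eta_\tau=2\eta_y-\phi_{XX}-(1-\theta)uu_y+\nu\mathcal R_\nu(\phi,\eta).
\end{equation}
Both $f_\nu$ and $\mathcal R_\nu$ are polynomial maps on $H^\infty(\R^2)$, continuous in $\nu\in[0,1]$. The limit $\mathcal R_0$ is a polynomial in $\phi,u,u_y,\eta,\eta_y$ and their $X$-derivatives.

\smallskip
\textbf{Step 2. Definition of the data.} Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $F\in C_c^\infty(-1,0)$ with $\min F'''=-1$. For $\ell<1$ put
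\[
\Phi=\tfrac12y^2\chi(y)u_*(X)+\Gamma\ell^3F(y/\ell)\psi(X),\qquad\phi=\Phi_y,\qquad\eta_0=\tfrac12\Phi_{XX}+\tfrac{1-\theta}4u^2 .
\]
On $I$ we have
\begin{equation}\label{uI}
u=u_*+\Gamma\ell F''(y/\ell)\psi,\qquad u_y=\Gamma F'''(y/\ell)\psi,\qquad u_{yy}=\Gamma\ell^{-1}F''''(y/\ell)\psi .
\end{equation}
Let $H=\frac13\p_X^2+\frac32u$, and define successively
\begin{align*}
\phi^{(1)}&=f_0(\phi,\eta_0)=-\tfrac12\Phi_{XX}-\tfrac13u_{XX}-\tfrac34u^2,&
u^{(1)}&=\phi^{(1)}_y=-Hu_y-\tfrac12\phi_{XX},\\
\eta^{(1)}&=\tfrac12\int_0^y\phi^{(1)}_{XX}\,dy'+\tfrac{1-\theta}2uu^{(1)},&
\eta_1&=\tfrac12\chi(y)\int_0^y\big(\eta^{(1)}-\mathcal R_0(\phi,\eta_0)\big)\,dy'.
\end{align*}
The datum $U_0^\mu$ is the one given by $\phi$ and $\eta=\eta_0+\nu\eta_1$.

By \eqref{fast} and the choice of $\eta_0$, we have $\eta_\tau=2\p_y\eta_1+\mathcal R_\nu(\phi,\eta)$ at $\tau=0$. Let $\mu\to0$ with $\Gamma$ and $\ell$ fixed. Differentiating \eqref{slow} and \eqref{fast} in $\tau$, we see that $\phi_\tau$, $\eta_\tau$, $\phi_{\tau\tau}$ and $\nu\eta_{\tau\tau}$ converge in $H^\infty(\R^2)$ at $\tau=0$. On $I$, the choice of $\eta_1$ gives $\eta_\tau\to\eta^{(1)}$, and hence
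\[
\nu\eta_{\tau\tau}\to2\eta_y^{(1)}-\phi^{(1)}_{XX}-(1-\theta)(uu^{(1)})_y=0 .
\]
Consequently, on $I$ and with all space derivatives,
\begin{equation}\label{lim}
U_\tau\to(0,u^{(1)},u^{(1)}),\qquad U_{\tau\tau}\to(0,u^{(2)},u^{(2)}),\qquad u^{(2)}=-\p_y(Hu^{(1)})-\tfrac12\phi^{(1)}_{XX}.
\end{equation}
The singular weights in \eqref{Qnorm} cause no harm for $U$, $U_\tau$ and their space derivatives, because $v/\mu=\phi_X$ and $(\zeta-w)/\mu=\mu\eta$.

\smallskip
\textbf{Step 3. Verification of the assumptions.} Below, bounds on the limit profiles hold in every $H^k(\R_X)$, uniformly in $y$. The symbol $O_\Gamma$ allows a constant that depends on $\Gamma$ but not on $\ell$. We always take $\ell$ small depending on $\Gamma$, and then $\mu$ small.

Outside $I$, the function $\Phi$ is independent of $\Gamma$ and $\ell$. There $\eta_1$ depends on them only through integrals over $I$ of quantities that do not involve $u_{yy}$. By \eqref{uI} these integrals are $O_\Gamma(\ell)$. Hence (H1) holds with $C_0$ independent of $\Gamma$.

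On $I$ we have $|U-U_*|_\infty=O(\Gamma\ell)$ and $U_y=\Gamma F'''(y/\ell)r_*+o(1)$ in $H^1$, while $|U_y|_Q=O(\Gamma)$. With \eqref{gnl}, this gives (H3) and the first part of (H2).

By Lemma \ref{spec}, $\lambda=\frac13+O(\Gamma\ell)$ on $I$. Since $H_*\psi=\frac13\psi$, it follows that
\begin{equation}\label{key}
(\lambda-H)\psi=O(\Gamma\ell).
\end{equation}
Therefore
\[
u^{(1)}+\lambda u_y=(\lambda-H)u_y-\tfrac12\phi_{XX}=O(1+\Gamma^2\ell).
\]
The functions $\phi$, $u$ and $\phi^{(1)}$ are $O(1)$ on $I$. So $g_1<C_0$, with $C_0$ independent of $\Gamma$. Finally,
\[
Z_0^2U=U_{\tau\tau}+2\lambda U_{\tau y}+\lambda^2U_{yy}+D\lambda[Z_0U]\,U_y .
\]
We collect the terms containing $u_{yy}$ in \eqref{lim}, and use \eqref{uI} and \eqref{key}:
\[
u^{(2)}+2\lambda u^{(1)}_y+\lambda^2u_{yy}=(\lambda-H)^2u_{yy}+O_\Gamma(1)=O_\Gamma(1).
\]
Thus $|Z_0^2U|_M=O_\Gamma(1)$ on $I$, and the same holds for $Z_1Z_0U$ and $Z_1^2U$. The integral in (H2) is $O_\Gamma(\ell)$, which is less than $1$.
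\end{proof}

\subsection{The proof of Theorems \ref{T1} and \ref{T2}}\label{ssproof}
Take $C_0$ from Lemma \ref{data}, then $\Gamma$ from Proposition \ref{main}, and fix $\ell$ small enough for both. We return to the original variables. For small $\mu$, let $\mathcal O_\mu\subset\cH^s$ be the set of data whose rescaling \eqref{scal} satisfies (H1)--(H3). These are strict inequalities between quantities that are continuous on $\cH^s$, so $\mathcal O_\mu$ is open. It contains the curl-free Schwartz function
\[
W^\mu(x,y)=\e^{-1}\mu^2\,U_0^\mu(\mu x/\sqrt\e,\ y/\sqrt\e).
\]

\begin{proof}[Proof of Theorem \ref{T1}]
For fixed $\e$ we have $\|W^\mu\|_{W^{k,p}}=O(\mu^{2-1/p})$ and $\|W^\mu\|_{\cH^s}\le C_\e\mu^{3/2}$. Define $\mu$ by $\delta=C_\e\mu^{3/2}$, and put $U_0^\delta=W^\mu$. For data in $\mathcal O_\mu\cap\cH^s_\cf$, the solution of \eqref{ext} is curl-free and solves \eqref{sys}. Proposition \ref{main} and \eqref{scal} give $T^*\le\sqrt\e\,\mu^{-2}$, the bound $O(\mu^2)$ on $U$ and $U_x$, and the blow-up rate.
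\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T_\mu=\sqrt\e\,\mu^{-2}$. By Proposition \ref{main}, there is $R_\mu\ge2$ such that every solution of \eqref{ext} issued from $\mathcal O_\mu$ develops an unbounded gradient in $|y|\le R_\mu$ before time $T_\mu$. Until then it satisfies $\e\|U\|_{L^\infty}\le c_0$. Choose $\chi_\mu\in C_c^\infty(\R)$ equal to $1$ for $|y|\le R_\mu+2T_\mu+1$, and define
\[
\mathcal G=\big\{U_0\in\cH^s_\cf:\ \chi_\mu(y)\,U_0(x,y+y_0)\in\mathcal O_\mu\text{ for some small }\mu\text{ and some }y_0\in\R\big\}.
\]
This set is open. Let $U_0\in\mathcal G$, and translate so that $y_0=0$. By Lemma \ref{local}(2), any solution with datum $U_0$ agrees in $|y|\le R_\mu$ with the solution of \eqref{ext} issued from $\chi_\mu U_0$, as long as both exist. Hence $T^*(U_0)\le T_\mu$.

The data $(\nabla\phi,\zeta)$ with $\phi,\zeta\in C_c^\infty(\R^2)$ are dense in $\cH^s_\cf$. If $U_0$ is such a datum, then $U_0+W^\mu(x,y-y_0)\in\mathcal G$ for all large $y_0$. Since $W^\mu\to0$ in $\cH^s$, the set $\mathcal G$ is dense. Finally, \eqref{sys} is invariant under $(t,V,\zeta)\mapsto(-t,-V,\zeta)$. The intersection of $\mathcal G$ with its image under $V\mapsto-V$ has the required properties.
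\end{proof}

\section{Proof of Theorem \ref{T3}}
In this section we use the original variables, and constants are independent of $\e$.

\subsection{The energy estimate}
To use Lemma \ref{str}, we need an energy estimate whose growth rate is an $L^\infty$ norm.

\begin{lemma}\label{energy}
Let $U$ be a smooth solution of \eqref{sys}, and put $\mathcal N(t)=\|U(t)\|_{W^{2,\infty}}$. If $\e\mathcal N$ is small enough, there is a functional $\mathcal E\sim\|U\|_{\cH^s}^2$ such that $\mathcal E'\lesssim\e\mathcal N\mathcal E$.
\end{lemma}

\begin{proof}
Put $\mathcal X=\|U\|_{\cH^s}$. The sign $\equiv$ denotes equality up to $O(\e\mathcal N\mathcal X^2)$. The equations give $\|U_t\|_{L^\infty}\lesssim\mathcal N$. For $|\beta|\le s$, the function $U'=(V',\zeta')=(v',w',\zeta')=\p^\beta_{x,y}U$ solves
\begin{equation}\label{prime}
\begin{aligned}
&JV'_t+(A+\tfrac\theta2\e\zeta)\nabla\zeta'+\e V\cdot\nabla V'=\e(f_1,f_2),\\
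&J\zeta'_t+Jv'_x+Aw'_y+\e V\cdot\nabla\zeta'+\e(1-\tfrac\theta2)\zeta\dv V'=\e f_3 .
\end{aligned}
\end{equation}
Here $f$ consists of commutators of the form $[\p^\beta,U]\nabla U$. The Moser estimates give $\|f\|+\sqrt\e\|f_x\|\lesssim\mathcal N\mathcal X$.

\smallskip
\textbf{Case $\theta=0$.} Let $\sigma_2=\sigma$, and let $\sigma_1$ be the matrix that exchanges the first and third components and kills the second. Since $V'$ is curl-free, \eqref{prime} reads
\[
U'_t+J^{-1}(\sigma_1\mathcal SU'_x+\sigma_2\mathcal SU'_y)=\e J^{-1}f,\qquad
\mathcal S=\begin{pmatrix}J+\e\zeta&0&\e v\\0&A+\e\zeta&\e w\\\e v&\e w&A\end{pmatrix}.
\]
The operator $J^{-1}(\sigma_1\p_x+\sigma_2\p_y)$ is skew-symmetric. The first derivatives of $\mathcal S$ are $O(\e\mathcal N)$, and $J^{-1}\mathcal S$ is bounded. Hence $\frac d{dt}\langle\mathcal SU',U'\rangle\equiv0$. As $a<0$, we have $A\sim J$, and $\mathcal E=\sum_\beta\langle\mathcal SU',U'\rangle$ has the required properties.

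\smallskip
\textbf{Case $\theta=1$.} The only nonsymmetric term in \eqref{prime} is $(J-A)v'_x=-\frac\e3v'_{xxx}$. Let $R=(A+\frac\e2\zeta)^{-1}$ and $\mathcal E_0=\langle JU',U'\rangle$. We eliminate $\zeta'_x$ by means of the equation for $v'$:
\begin{equation}\label{E0}
\tfrac12\mathcal E_0'\equiv-\tfrac\e3\langle v'_{xx},\zeta'_x\rangle=\tfrac\e3\big\langle v'_{xx},R(Jv'_t+\e V\cdot\nabla v'-\e f_1)\big\rangle .
\end{equation}
The operators $AR$ and $RA$ are bounded, and $R\sim A^{-1}$ as quadratic forms. For any first derivative $\p$ we have $[\p,R]=-\frac\e2R(\p\zeta)R$, so $A[\p,R]A=O(\e\mathcal N)$. From $\nabla v'=V'_x$ and \eqref{prime},
\[
\sqrt\e\,\|\nabla v'\|+\sqrt\e\,\|A^{-1}Jv'_t\|\lesssim\mathcal X .
\]

We treat the three terms in \eqref{E0} in turn. For the first, integrate by parts in $x$. Each commutator $[\p_x,R]$ contributes $O(\e^2\mathcal N\|v'_x\|\|A^{-1}Jv'_t\|)\equiv0$. Hence
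\[
\e\langle v'_{xx},RJv'_t\rangle\equiv-\e\langle v'_x,Rv'_{xt}\rangle-b\e^2\langle v'_{xx},Rv'_{xxt}\rangle\equiv-\tfrac12\mathcal E_1',
\]
where $\mathcal E_1=\e\langle Rv'_x,v'_x\rangle+b\e^2\langle Rv'_{xx},v'_{xx}\rangle$.

For the second, let $k=Rv'_x$. Then $v'_x=(1+\frac\e2\zeta)k+a\e k_{xx}$ and $\|k\|+\sqrt{|a|\e}\,\|\nabla k\|\lesssim\|\nabla v'\|$. Integrating by parts,
\begin{align*}
\e^2\langle v'_{xx},R(V\cdot\nabla v')\rangle&\equiv-\e^2\langle k,V\cdot\nabla v'_x\rangle\equiv-a\e^3\langle k,V\cdot\nabla k_{xx}\rangle\\
&=-a\e^3\big(\tfrac12\langle k_x\dv V,k_x\rangle+\langle(kV_x)_x,\nabla k\rangle\big)\equiv0 .
\end{align*}

For the third, $\e^2\langle v'_{xx},Rf_1\rangle=-\e^2\langle v'_x,\p_xRf_1\rangle\equiv0$.

Thus $\mathcal E=\sum_\beta(\mathcal E_0+\frac13\mathcal E_1)$ satisfies $\mathcal E'\equiv0$. Also $\mathcal E\sim\mathcal X^2$, because $J^2A^{-1}=J-\frac\e3\p_x^2JA^{-1}$.
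\end{proof}

\subsection{The proof of Theorem \ref{T3}(1)}
In the unknowns $(m^{-1/2}v,w,\zeta)$, the linear part of \eqref{sys} has a skew-Hermitian symbol with eigenvalues $0$ and $\pm i\Lambda$. The curl-free vectors are those orthogonal to its kernel. The nonlinear term is curl-free, and its $\cH^4$ norm is $O(\e\mathcal N\|U\|_{H^5})$. Lemma \ref{str} and Duhamel's formula therefore give
\[
\|\mathcal N\|_{L^4(0,T)}\lesssim\delta+\e T^{3/4}\|\mathcal N\|_{L^4(0,T)}\sup_{[0,T]}\|U\|_{\cH^s}.
\]
Let $U_0$ be smooth, and suppose that $\mathcal E\le4\mathcal E(0)$ on $[0,T]$, where $T\le c(\e\delta)^{-4/3}$. For small $c$, the quantity $\e\mathcal N\lesssim\e\delta$ is small, and the last inequality yields $\|\mathcal N\|_{L^4(0,T)}\lesssim\delta$. Hence $\e\int_0^T\mathcal N\,dt\lesssim c^{3/4}$, and Lemma \ref{energy} gives $\mathcal E\le2\mathcal E(0)$. A continuity argument and Lemma \ref{local} prove the claim for smooth data. The general case follows by mollification and the Lipschitz dependence in $\cH^0$. \qed

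\subsection{The proof of Theorem \ref{T3}(2)}
Let $L=L_0\e^{-2/3}$, $T=C_2L^{1/2}/\e$ and $K=\e^{-1/6}$. The large constants $C_2$ and $L_0$ are chosen below. Put $\varrho(x)=\operatorname{sech}(x/L)$, and take
\[
V_0=\nabla\big(L^{-1/2}\varrho(x)g(y)\big),\qquad\zeta_0=w_0 .
\]
Here $g\in C_c^\infty(-1,0)$ is a fixed nonzero function with $g\le0$, small enough that $\|U_0\|_{\cH^s}\le1$.

Suppose that $\|U\|_{\cH^s}\le K$ for as long as the solution exists in $[0,T]$. By Lemma \ref{local}, it then exists on all of $[0,T]$ and vanishes for $y>t$. Put
\[
u=\tfrac12(w+\zeta),\qquad \mathcal I=\iint e^{y-t}\varrho u^2,\qquad \mathcal D^2=\iint e^{y-t}\big(v^2+(w-\zeta)^2\big).
\]

\textbf{Step 1. The wave is nearly unidirectional.} Let $M_1=J\diag(m^{-1},1,1)$. Take the product of \eqref{ext} with $e^{y-t}M_1U$. Since $e^{y-t}\le1$ on the support of $U$,
\[
\frac d{dt}\int e^{y-t}(M_1U|U)\,dy+\int e^{y-t}\big[(M_1U|U)-2(Aw|\zeta)\big]dy\lesssim\e K^3 .
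\]
The second integral is at least $\mathcal D^2$, because $J\ge A\ge1$. As $\e T\ge1$, we get $\int_0^T\mathcal D^2dt\lesssim\e TK^3$.

\smallskip
\textbf{Step 2. A differential inequality.} Let $\mathcal F(t)=\iint e^{y-t}\varrho J(w+\zeta)$. The curl-free condition gives $\int e^yv\,dy=-\int e^yw_x\,dy$. Using this and \eqref{sys}, we find
\[
\mathcal F'=\iint e^{y-t}\Big(\tfrac\e3\varrho''(w+\zeta)+(J\varrho)''w\Big)-\e\iint e^{y-t}\varrho\Big(q_y+V\cdot\nabla\zeta+(1-\tfrac\theta2)\zeta\dv V\Big).
\]
We have $|\varrho^{(k)}|\lesssim L^{-k}\varrho$ and $\iint_{y<t}e^{y-t}\varrho\lesssim L$. So the first integral is $O(L^{-3/2}(\mathcal I^{1/2}+\mathcal D))$, and $\mathcal F^2\lesssim L\mathcal I$.

The last bracket equals $3uu_y$ plus bilinear terms containing $v$, $w-\zeta$ or one of their first derivatives. After integration by parts, $3uu_y$ contributes $\frac32\e\mathcal I$, and the other terms contribute $O(\e K\mathcal D)$. Since $L^{-3/2}\le\e$, Young's inequality gives
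\[
\mathcal F'\ge c_2\e L^{-1}\mathcal F^2-C\e^{-1}L^{-3}-C\e K\mathcal D .
\]
Moreover $\mathcal F(0)\ge c_1L^{1/2}$, because $\int e^yg'\,dy>0$. The constants $c_1,c_2>0$ and $C$ do not depend on $C_2$ or $L_0$.

\smallskip
\textbf{Step 3. Conclusion.} Take $C_2\ge4/(c_1c_2)$. By Step 1,
\[
\int_0^T\big(\e^{-1}L^{-3}+\e K\mathcal D\big)dt\lesssim C_2L^{1/2}\big(L_0^{-3}+\e^{1/2}K^{5/2}\big)=C_2L^{1/2}\big(L_0^{-3}+\e^{1/12}\big).
\]
For $L_0$ large and $\e$ small we obtain
\[
\mathcal F(t)\ge\tfrac12c_1L^{1/2}+c_2\e L^{-1}\int_0^t\mathcal F^2\,dt'\qquad\text{on }[0,T].
\]
No continuous function satisfies this up to the time $2L^{1/2}/(c_1c_2\e)$, which is less than $T$. This is a contradiction. Since $T=C_2L_0^{1/2}\e^{-4/3}$, the theorem is proved. \qed

\section{Final remarks}
The breaking waves of Theorem \ref{T1} vary in $y$ on the scale of the depth. They lie outside the regime in which the models approximate water waves, so the singularities are a property of the models, and we draw no conclusion for the Euler equations.

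Three questions remain open. First, the constant in Theorem \ref{T1} depends on $\e$. For bounded data and $\e\to0$, we have shown that the norm becomes large by time $C\e^{-4/3}$, but not that a singularity forms by then. Second, our data are small in every $W^{k,p}$, but they spread over $|x|\lesssim\delta^{-2/3}$. Data that are small in norms with strong weights in $x$ are not covered. Third, we have not treated coefficients with $b\neq d$, nor the original system with $a=0$.

\end{document}
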